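\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Quasipartitions of directed graphs of small width:\\
nearly linear in treewidth, polynomial in pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'emoli, Sidiropoulos and Sridhar showed that $n$-vertex directed graphs of treewidth $t$ admit $O(t\log n)$-Lipschitz random quasipartitions. The best lower bound in terms of $t$ has been about $t^{1/7}$.

We show that their bound is optimal, up to lower-order factors, in both parameters at once. For every $\eps>0$, all $t\ge3$ and all $n\ge t^{C(\eps)}$, we construct acyclic graphs of treewidth at most $t$ that require Lipschitz constant $\Omega_\eps(t^{1-\eps}\log n/\log\log n)$. The same lower bound holds for the flow-cut gaps of Directed Multicut and Directed Sparsest-Cut, and for embeddings into quasiultrametrics. The construction is explicit and geometric.

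For pathwidth the picture is different. We show that directed graphs of pathwidth $p$ admit $O(p^4)$-Lipschitz random quasipartitions, with no dependence on $n$. This improves exponentially on the bound $2^{O(p^2)}$ of Salmasi, Sidiropoulos and Sridhar. We also show that $\Omega(p)$ is necessary.
\end{abstract}

\section{Introduction}

Many embedding theorems and approximation algorithms begin by partitioning a metric space at random into clusters of small diameter. Distances in a directed graph need not be symmetric, and there the role of a partition is played by the \emph{quasipartitions} of M\'emoli, Sidiropoulos and Sridhar \cite{MSS}.

Let $G$ be a directed graph with edge lengths $\ell\ge0$, and let $d$ be its shortest-path quasimetric. A quasipartition is a reflexive and transitive relation on $V(G)$. A random quasipartition $R$ is \emph{$r$-bounded} and \emph{$\beta$-Lipschitz} if the following hold.
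\begin{description}
\item{(Q1)} Every $(u,v)\in R$ satisfies $d(u,v)\le r$.
\item{(Q2)} For all $u,v$, we have $\Pr[(u,v)\notin R]\le\beta\, d(u,v)/r$.
\end{description}
We write $\beta(G)$ for the least $\beta$ that can be achieved for all lengths and all $r>0$. Equivalently, we seek a random edge set $Z$ with $\Pr[e\in Z]\le\beta\ell(e)/r$, such that $d(u,v)\le r$ whenever $u$ reaches $v$ in $G-Z$. Given $Z$, take $R$ to be reachability in $G-Z$. Given $R$, take $Z$ to be the set of edges that are not in $R$.

Quasipartitions control two cut problems. In both, the edges have capacities and there are terminal pairs $(s_i,t_i)$. An edge set \emph{separates} a pair if it meets every path from $s_i$ to $t_i$. \emph{Directed Multicut} asks for a set of least capacity that separates all pairs. In \emph{Directed (Non-Bipartite) Sparsest-Cut} the pairs have demands, and we minimize the ratio of capacity to separated demand. The standard LP relaxations choose lengths so as to minimize $\sum_e\mathsf{cap}(e)\ell(e)$. The constraint is $d(s_i,t_i)\ge1$ for all $i$ in the first case, and $\sum_i\mathsf{dem}(i)\,d(s_i,t_i)\ge1$ in the second. Their integrality gaps are called \emph{flow-cut gaps}. Taking $r=1/2$ shows that
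\begin{equation}\label{eq:gap}
\text{the flow-cut gap of every Multicut instance on $G$ is at most } 2\beta(G).
\end{equation}

The treewidth and pathwidth of a directed graph are those of its underlying undirected graph. Logarithms are to base $2$.

\subsection{Our contributions}

\paragraph*{Graphs of small treewidth}
The main theorem of \cite{MSS} is that $\beta(G)=O(t\log n)$ for $n$-vertex graphs of treewidth $t$. By \eqref{eq:gap} this bounds the gap of Multicut, and An and Filtser \cite{AF} obtained the same bound for Sparsest-Cut. The proof cuts around each of the $t$ vertices of a separator, one at a time, at each of $\log n$ levels of recursion.

It is natural to hope that the vertices of a separator can share their cuts. In undirected graphs the optimal constant is only $\Theta(\log t)$ (see \cite{CF}). In general directed graphs the gap is at most $n^{1/3+o(1)}$, by a recent theorem of Bodwin and Samborska \cite{BS} that improves on \cite{AAC}. The best lower bound in terms of $t$ has been $\tilde\Omega(t^{1/7})$, which follows from the work of Chuzhoy and Khanna \cite{CK}. The examples of Saks, Samorodnitsky and Zosin \cite{SSZ} have gap close to the number of terminal pairs, but that number is only $O(\log n/\log\log n)$. So a bound such as $t^{1/3}\log^{O(1)}n$ was consistent with all of these results. We show that essentially no sharing is possible.

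\begin{theorem}\label{thm:tw}
For every $\eps>0$ there are $c,C>0$ with the following property. For all integers $t\ge3$ and $n\ge t^C$, there is a directed acyclic graph $G$ with at most $n$ vertices and treewidth at most $t$ such that $\beta(G)$, and the flow-cut gaps of Multicut and of Sparsest-Cut on $G$, are all at least
\[
c\,t^{1-\eps}\,\frac{\log n}{\log\log n}.
\]
If $t\ge\log n$, then the factor $\log\log n$ can be dropped.
\end{theorem}

Thus the worst-case value of all three quantities is $(t\log n)^{1-o(1)}$ throughout the range $3\le t\le n^{o(1)}$. Some restriction is needed at both ends. Treewidth $2$ gives $\beta(G)=O(1)$ \cite{SSS}, and the bound $n^{1/3+o(1)}$ takes over for large $t$.

\paragraph*{Graphs of small pathwidth}
Salmasi, Sidiropoulos and Sridhar \cite{SSS} removed the dependence on $n$ for graphs of pathwidth $p$, at the price of a bound $2^{O(p^2)}$. An and Filtser \cite{AF} recently obtained $O(p)$ for a weaker kind of decomposition, which only bounds distances inside strongly connected components. For quasipartitions they list $2^{O(p^2)}$ as the best known bound. We show that the dependence is polynomial.

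\begin{theorem}\label{thm:pw}
Every directed graph $G$ of pathwidth $p\ge1$ has $\beta(G)=O(p^4)$. Given a path decomposition of width $p$, the quasipartition can be sampled in polynomial time. Conversely, there are directed acyclic graphs of pathwidth at most $p$ with $\beta(G)=\Omega(p)$.
\end{theorem}

\paragraph*{Applications}
Theorem \ref{thm:tw} gives nearly linear lower bounds, in terms of treewidth, for both embeddings of \cite{MSS}. Theorem \ref{thm:pw} gives an $O(p^4)$-approximation for Directed Multicut. These consequences are stated in Section \ref{sec:app}.

\paragraph*{Techniques and their sources}
The main step toward Theorem \ref{thm:tw} is a graph whose vertices are points of a space-time of dimension $D+2$. Each terminal pair has a velocity, and a cut that separates the pair must contain most of a surface that moves at this velocity. Surfaces of different velocities are nearly disjoint, so $K^D$ velocities give gap $\Omega(K^D)$. We route all paths through the portals of a quadtree, and about $K^{D+2}$ portals per cell suffice. This makes the treewidth hardly larger than the gap.

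The use of strict convexity to exclude shortcuts goes back to Behrend \cite{Beh}, and appears for multicuts in \cite{CK}. Portals are due to Arora \cite{Aro}. We define the surfaces by the Hopf--Lax formula \cite{Eva}, and we bound their union through pairwise intersections, as in C\'ordoba's work on the Kakeya problem \cite{Cor}. The factor $\log n/\log\log n$ comes from a recursion in the spirit of the product construction of \cite{SSZ}.

For Theorem \ref{thm:pw} we lower the pathwidth by deleting paths, as in \cite{AGGNT,SSS,AF}. We also use the fact that the distances from the vertices of a directed path form a monotone family, which is familiar from planar graphs \cite{Tho,KS}. The new step is to round this family so that each edge sees only $O(p^2)$ distinct functions. It allows the losses of the $p$ rounds to add up, where in \cite{SSS} they multiply.

\paragraph*{What remains open}
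We do not remove the factor $t^{\eps}$ from Theorem \ref{thm:tw}, and we leave the exponent of $p$ between $1$ and $4$. Our results do not improve the known bounds for general directed graphs in terms of $n$ alone.

\section{Quasipartitions for graphs of small pathwidth}\label{sec:pw}

In this section we prove the upper bound of Theorem \ref{thm:pw}. Fix a path decomposition $B_1,\dots,B_m$ whose bags have at most $\omega=p+1$ vertices. For each edge $e$, fix an index $a(e)$ such that $B_{a(e)}$ contains both ends of $e$. We will often use that the indices of the bags meeting a given path form an interval.

\subsection{Paths that start on a short path}

\begin{lemma}\label{lem:short}
Let $P$ be a directed path of length at most $1$. There is a random edge set $Z$, with $\Pr[e\in Z]\le36\omega^3\ell(e)$ for every $e$, such that $d(x,v)<1$ whenever $x\in V(P)$ reaches $v$ in $G-Z$.
\end{lemma}

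Let $x_1,x_2,\dots$ be the vertices of $P$ in order. Let $\ell_i$ be the length of $P$ from $x_1$ to $x_i$, and let $a_i$ be the index of a bag containing $x_i$. Define
\[
g_i(v)=\min\{2,\ \ell_i+d(x_i,v)\}.
\]
By the triangle inequality, $g_1\le g_2\le\cdots$ pointwise, and $g_i(v)\le g_i(u)+d(u,v)$ for all $u,v$.

Put $\xi=1/(2\omega)$. A set $C$ of indices is \emph{narrow at $a$} if $g_{\max C}-g_{\min C}\le\xi$ on $B_a$. The algorithm below maintains \emph{groups} of indices whose ranges $[\min C,\max C]$ are pairwise disjoint. The groups are therefore linearly ordered.

\begin{algorithm}[htbp]
\caption{Cutting the paths that start on $P$}\label{alg:short}
\begin{description}
\item{Step 1.} Let $\Pi_0$ be empty. For $a=1,\dots,m$, obtain a partition $\Pi_a$ of $\{i:a_i\le a\}$ from $\Pi_{a-1}$ as follows.
\begin{description}
\item{(a)} Add each $i$ with $a_i=a$ to the group whose range contains it. If there is no such group, make $\{i\}$ a new group.
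\item{(b)} While the union of two consecutive groups is narrow at $a$, merge them.
\end{description}
\item{Step 2.} For $a\ge a_i$, let $\rho_a(i)$ be the least index in the group of $\Pi_a$ that contains $i$. Define
\[
h_i(v)=\min\{\,g_{\rho_a(i)}(b)+d(b,v)\ :\ a\ge a_i,\ b\in B_a\,\}.
\]
\item{Step 3.} Pick $\zeta\in[0,\xi)$ uniformly. Add $e=(u,v)$ to $Z$ if, for some $i$ with $a_i\le a(e)$,
\[
\lfloor (h_i(v)+\zeta)/\xi\rfloor>\lfloor (h_i(u)+\zeta)/\xi\rfloor .
\]
\item{Step 4.} Repeat Steps 1--3 with the order of the bags reversed.
\end{description}
\end{algorithm}

\begin{lemma}\label{lem:groups}
Every group of $\Pi_a$ is narrow at $a$, and $|\Pi_a|\le9\omega^2$.
\end{lemma}

\begin{proof}
We use induction on $a$. Let $C\in\Pi_{a-1}$ have least index $i$ and greatest index $j$, and let $v\in B_a$. If $g_i(v)=2$ then $g_j(v)=2$. Otherwise a shortest path from $x_i$ to $v$ meets $B_{a-1}$ in some vertex $b$, and
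\[
g_i(v)=g_i(b)+d(b,v)\ge g_j(b)-\xi+d(b,v)\ge g_j(v)-\xi .
\]
So $C$ is narrow at $a$. Both parts of Step 1 preserve this property.

The sum $\sum_{b\in B_a}g_i(b)$ is nondecreasing in $i$ and lies in $[0,2\omega]$. Once Step 1(b) ends, it increases by more than $\xi$ across the union of any two consecutive groups. Hence $\lfloor|\Pi_a|/2\rfloor\le2\omega/\xi=4\omega^2$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $a\ge a_i$. Then $g_i-\xi\le h_i\le g_i$ on $B_a$. Moreover, the restriction of $h_i$ to $B_a$ depends only on the group of $\Pi_a$ that contains $i$.
\end{lemma}

\begin{proof}
Let $v\in B_a$. The term of $h_i(v)$ indexed by $(a,v)$ equals $g_{\rho_a(i)}(v)\le g_i(v)$. By Lemma \ref{lem:groups}, the term indexed by any $(a',b)$ is at least $g_i(b)-\xi+d(b,v)\ge g_i(v)-\xi$. This proves the first claim.

Groups only grow, so $\rho_{a'}(i)\ge\rho_a(i)$ when $a'<a$. A term with $a'<a$ is thus at least $g_{\rho_{a'}(i)}(v)\ge g_{\rho_a(i)}(v)$, and it can be left out of the minimum. The terms with $a'\ge a$ are determined by the group of $i$ in $\Pi_a$.
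\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:short}]
Let $e=(u,v)$. Each $h_i$ satisfies $h_i(v)\le h_i(u)+\ell(e)$. By Lemmas \ref{lem:groups} and \ref{lem:round}, Step 3 tests at most $9\omega^2$ distinct pairs $(h_i(u),h_i(v))$. Each of them puts $e$ in $Z$ with probability at most $\ell(e)/\xi$. Together with Step 4, this gives $\Pr[e\in Z]\le36\omega^3\ell(e)$.

Now take a simple path from $x_i$ to $v$ in $G-Z$, and split it at its vertices in $B_{a_i}$. There are at most $\omega$ pieces. An internal vertex of a piece is not in $B_{a_i}$, so all its bags lie on one side of $a_i$. Hence the edges of a piece either all have $a(e)\ge a_i$ or all have $a(e)\le a_i$.

In the first case, Step 3 ensures that $h_i$ increases by less than $\xi$ from the start of the piece to its end. By Lemma \ref{lem:round}, $g_i$ then increases by less than $2\xi$. The second case is symmetric, by Step 4. Therefore $g_i(v)<g_i(x_i)+2\omega\xi=\ell_i+1\le2$, which means that $d(x_i,v)<1$.
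\end{proof}

\subsection{Lowering the width}

The next algorithm works in rounds, on an induced subgraph $G'$ of $G$. In each round we restrict the bags to $V(G')$, discard the empty ones, and call the remaining ones $B_1,\dots,B_m$ again. Let $d'$ denote distance in $G'$. Two bags $B,B'$ are \emph{far} if $d'(B,B')>1$ and $d'(B',B)>1$.

\begin{algorithm}[htbp]
\caption{Random quasipartition of a graph of small pathwidth}\label{alg:pw}
Start with $G'=G$ and $Z=\emptyset$. Repeat the following until $G'$ is empty.
\begin{description}
\item{Step 1.} Let $c_1=1$, and let $c_{j+1}$ be the least $c>c_j$ such that $B_{c_j}$ and $B_c$ are far. Stop at $c_J$, when there is no such $c$. Put $c_j=0$ for $j<1$ and $c_j=m+1$ for $j>J$.
\item{Step 2.} For $1\le j\le J$, choose a directed path $P_j$ in $G'$, of length at most $1$, that meets both $B_{c_j}$ and $B_{c_{j+1}-1}$. It may be a single vertex.
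\item{Step 3.} Pick $\zeta\in[0,1)$ uniformly. For $1\le j<J$ and each $B\in\{B_{c_j},B_{c_{j+1}}\}$, add to $Z$ every edge $e=(u,v)$ of $G'$ with $c_j<a(e)<c_{j+1}$ and $d'(B,u)\le\zeta<d'(B,v)$.
\item{Step 4.} For $1\le j\le J$, apply Lemma \ref{lem:short} to $P_j$ in $G'$, and again with all edges reversed. Of the edges obtained, add to $Z$ those with $c_{j-2}<a(e)<c_{j+2}$.
\item{Step 5.} Delete the vertices of $P_1,\dots,P_J$ from $G'$.
\end{description}
\end{algorithm}

The paths of Step 2 exist because $B_{c_j}$ and $B_{c_{j+1}-1}$ are not far. We call $B_{c_1},\dots,B_{c_J}$ the \emph{markers} of the round.

\begin{lemma}\label{lem:markers}
After Step 3, no path in $G'-Z$ meets two markers.
\end{lemma}

\begin{proof}
Such a path would meet two consecutive markers $B_{c_j}$ and $B_{c_{j+1}}$. These are disjoint, since they are far. Take a subpath from one of them to the other, with no internal vertex in either. Its end in $B_{c_j}$ lies only in bags before $c_{j+1}$, and its other end lies only in bags after $c_j$. The bags of its internal vertices form an interval that avoids $c_j$ and $c_{j+1}$. It follows that every edge of the subpath has $c_j<a(e)<c_{j+1}$. Along the subpath, the distance from its initial marker goes from $0$ to more than $1$. So Step 3 cuts one of its edges.
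\end{proof}

\begin{lemma}\label{lem:touch}
After Step 4, if a path from $u$ to $v$ in $G'-Z$ meets some $P_j$, then $d(u,v)<2$.
\end{lemma}

\begin{proof}
The path $P_j$ meets $B_{c_j}$ and has length at most $1$, so it meets neither neighboring marker. Thus all its bags have indices in $(c_{j-1},c_{j+1})$. By Lemma \ref{lem:markers}, all bags of the given path have indices in $(c_{j-2},c_{j+2})$. The given path therefore avoids both edge sets that Lemma \ref{lem:short} produces for $P_j$. If $x$ is a common vertex of the two paths, then $d'(u,x)<1$ and $d'(x,v)<1$. Finally, $d\le d'$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:pw}]
By scaling we may assume that $r=2$. The path $P_j$ meets every bag with index in $[c_j,c_{j+1})$. So every bag loses a vertex in each round, and there are at most $\omega$ rounds.

In one round, an edge $e$ is cut in Step 3 with probability at most $2\ell(e)$. It takes part in Step 4 for at most four values of $j$. By Lemma \ref{lem:short}, the whole algorithm has $\Pr[e\in Z]=O(\omega^4)\ell(e)$.

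Consider any path from $u$ to $v$ in $G-Z$, and the first round that deletes one of its vertices. In that round the path lies in $G'$, so $d(u,v)<2$ by Lemma \ref{lem:touch}. All steps take polynomial time.
\end{proof}

\section{Graphs whose gap is nearly their treewidth}\label{sec:gadget}

A \emph{gadget} is a directed acyclic graph with $k$ terminal pairs in which $N$ edges are \emph{paid} and the others are \emph{free}. We require that the paid edges are vertex-disjoint, and that the tail of a paid edge has no other outgoing edge. We also require the following, for some $L\ge1$ and $\alpha>0$.
\begin{description}
\item{(G1)} Every path from $s_i$ to $t_i$ contains at least $L$ paid edges.
\item{(G2)} Every set of paid edges that separates $j$ pairs has size at least $\alpha j$.
\end{description}
The \emph{strength} of the gadget is $\gamma=\alpha kL/N$. This is the ratio of the bound $\alpha k$ on a multicut made of paid edges to the cost $N/L$ of a fractional multicut. In this section we prove the following.

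\begin{theorem}\label{thm:gadget}
Fix an integer $D\ge1$. For every integer $K\ge2$ there is a gadget with strength $\Omega(K^D)$, treewidth $O(K^{D+2}\log^{D+3}K)$ and $O(K^{(D+2)(D+3)}\log^{D+2}K)$ vertices. The implied constants depend only on $D$.
\end{theorem}

\subsection{The construction}

Let $W=DK^2$, $S=D^2K^2$ and $k=SK^D$. Let $T$ be the least power of two with $T\ge128k$. We also set
\[
X=2DKT,\qquad \eta=2^{-9},\qquad \delta=\frac1{1000D\log T},\qquad \mu=\frac{\eta\delta}{100D}.
\]
A \emph{velocity} is a vector $v\in[K,2K]^D$. Its Euclidean norm satisfies $4\le W\le|v|^2\le4W$.

\paragraph*{Space-time}
A point $u=(\tau_u,x_u,y_u)\in\R\times\R^D\times\R$ has a \emph{time}, a \emph{position} and a \emph{height}. We write $u\prec w$ if
\[
\tau_u<\tau_w\qquad\text{and}\qquad y_w\le y_u-\frac{|x_w-x_u|^2}{\tau_w-\tau_u}.
\]
For $\theta\in\R^D$, let $F_\theta(\tau,x,y)=y+2\langle\theta,x\rangle-|\theta|^2\tau$. If $u\prec w$, with $\tau_w-\tau_u=r$ and $x_w-x_u=rv$, then
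\begin{equation}\label{eq:pot}
F_\theta(w)-F_\theta(u)\le-r|v-\theta|^2\le0 .
\end{equation}

\paragraph*{Cells, sites and portals}
The \emph{box} is $[0,T)\times[0,X+2KT)^D\times[-17ST,17ST]$. The \emph{normalized coordinates} of a point are $(\tau,x/K,y/W)$, and \emph{normalized distance} is $\ell_\infty$ distance in these coordinates. Every side of the box has normalized length $O(T)$.

A \emph{scale} is a power of two $\lambda$ with $1/\delta\le\lambda\le T$. There are at most $\log T$ scales. For each scale $\lambda$, consider the grid of half-open cubes of side $\lambda$ in normalized coordinates. The cubes that meet the box are the \emph{cells of size $\lambda$}. The box itself is one more cell, the \emph{root}, whose size we declare to be $2T$. The cells form a tree, in which the cells of size $T$ are the children of the root and the others are arranged by inclusion.

A \emph{site} is a point of $\Z^{D+2}$ in the box such that, for every scale $\lambda$, each of its normalized coordinates is at distance more than $\delta\lambda$ from $\lambda\Z$.

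The \emph{portals} of a cell of size $\lambda$ are the points of $\mu\lambda\Z^{D+2}$, in the original coordinates, that lie within normalized distance $3\lambda$ of the cell. Different cells have separate copies of their portals.

\paragraph*{The graph}
The gadget $H$ has a vertex for each portal, together with the following vertices and edges.
\begin{description}
\item{(a)} Each site $u$ has a vertex $u^-$ located at $u$, a vertex $u^+$ located at $u+(0,0,2)$, and a paid edge $(u^-,u^+)$. All other edges are free.
\item{(b)} Let $z$ be a portal of a cell that contains the site $u$. There is an edge $(u^+,z)$ if $u^+\prec z$, and an edge $(z,u^-)$ if $z\prec u^-$.
\item{(c)} There is a terminal pair $(s_i,t_i)$ for each $i=(\theta,\sigma)$ with $\theta\in\{K,\dots,2K-1\}^D$ and $\sigma\in\{0,\dots,S-1\}$. There is an edge $(s_i,u^-)$ if $F_\theta(u^-)\le\sigma T$, and an edge $(u^+,t_i)$ if $F_\theta(u^+)\ge(\sigma+\eta)T$.
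\end{description}

\begin{lemma}\label{lem:size}
The graph $H$ is acyclic, and its size and treewidth are as stated in Theorem \ref{thm:gadget}. It has $N\le100\,SX^DT^2$ paid edges, and it satisfies (G1) with $L=\eta T/2\ge1$.
\end{lemma}

\begin{proof}
No terminal is an internal vertex of a path. The edges of type (b) increase time, and the paid edges preserve time and form a matching. So $H$ is acyclic. On a path from $s_i$ to $t_i$, the value of $F_\theta$ rises by at least $\eta T$ from the second vertex to the second-to-last. By \eqref{eq:pot} it rises only on paid edges, and by $2$ on each. This gives (G1).

The box has at most $T\cdot(1+1/D)^DX^D\cdot35ST\le100\,SX^DT^2$ integer points, and this number is $O(kT^{D+2})$. There are $O(T^{D+2})$ cells. Each has $O(K^DW\mu^{-(D+2)})=O(k\log^{D+2}K)$ portals. Since $T=O(k)$ and $k=O(K^{D+2})$, the bound on the number of vertices follows.

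We build a tree decomposition on the tree of cells. The bag of a cell contains all terminals, and the portals of the cell and of its ancestors. For each site $u$, attach a leaf to the smallest cell containing $u$, and give it the bag of that cell together with $u^-$ and $u^+$. The tree has depth $O(\log K)$, so the width is $O(k\log^{D+3}K)$.
\end{proof}

The next lemma says that the portals allow motion at any velocity, at an extra loss of height $\eta$ per unit of time.

\begin{lemma}\label{lem:portal}
Let $u,w$ be sites. Suppose that, for some integer $r\ge1$ and some velocity $v$,
\[
\tau_w=\tau_u+r,\qquad x_w=x_u+rv,\qquad y_w=\lfloor y_u+2-r(|v|^2+\eta)\rfloor .
\]
Then $H$ has a path of free edges from $u^+$ to $w^-$.
\end{lemma}

\begin{proof}
The normalized distance between $u$ and $w$ is at most $5r$. Let $\lambda$ be the least scale with $\delta\lambda\ge5r$. Since $u$ is a site, $u$ and $w$ lie in the same cell of size $\lambda$. If there is no such scale, we use the root and put $\lambda=2T$. In both cases $\lambda/2$ is either a scale with $\delta\lambda/2<5r$, or is less than $1/\delta$. Hence $\delta\lambda<10r$, and the portals of this cell have spacing $\mu\lambda<\eta r/(10D)$.

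We choose a point $z\in\mu\lambda\Z^{D+2}$ one coordinate at a time. Take $\tau_z=\tau_u+r_1$ with $r/3\le r_1\le2r/3$, and put $r_2=r-r_1$. Take $x_z=x_u+r_1v+b$ with $\|b\|_\infty\le\mu\lambda$. Then $u^+\prec z\prec w^-$ holds exactly when
\[
y_w+\frac{|r_2v-b|^2}{r_2}\ \le\ y_z\ \le\ y_u+2-\frac{|r_1v+b|^2}{r_1}.
\]
The two fractions add up to $r|v|^2+|b|^2(1/r_1+1/r_2)$. So this interval has length at least $\eta r-6D(\mu\lambda)^2/r\ge\eta r/2\ge\mu\lambda$, and we can take $y_z$ in it.

The point $z$ is within normalized distance $5r\le3\lambda$ of $u$. It is therefore a portal of the common cell, and $(u^+,z)$ and $(z,w^-)$ are edges.
\end{proof}

\subsection{The surface of a separated pair}

It remains to prove (G2). Fix a set $Z$ of paid edges, and let $I$ be the set of pairs that it separates. For $i=(\theta,\sigma)\in I$, let $U_i$ be the set of sites $u$ such that $s_i$ reaches $u^+$ in $H-Z$. Since $s_i$ does not reach $t_i$,
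\begin{equation}\label{eq:U}
F_\theta(u^+)<(\sigma+\eta)T\qquad\text{for all }u\in U_i .
\end{equation}

A \emph{column} is a pair $(\tau,x)\in\Z\times\Z^D$. On columns we define
\[
\pi_i(\tau,x)=\sigma T-2\langle\theta,x\rangle+(|\theta|^2-\eta)\tau .
\]
The \emph{surface} of $i$ is the function $\phi_i$ on columns defined as follows. The value $\phi_i(\tau,x)$ is the maximum of $\pi_i(\tau,x)$ and of all the numbers
\begin{equation}\label{eq:hopf}
y_u+2-r(|v|^2+\eta),
\end{equation}
where $u\in U_i$, $r\ge1$, $v$ is a velocity, and $(\tau,x)=(\tau_u+r,x_u+rv)$. We write $\psi_i=\phi_i-\pi_i$. The \emph{point of $i$} in the column $(\tau,x)$ is $(\tau,x,\lfloor\phi_i(\tau,x)\rfloor)$.

Note that $\pi_i$ drops by exactly $|\theta|^2+\eta$ from $(\tau,x)$ to $(\tau+1,x+\theta)$.

\begin{lemma}\label{lem:surface}
Let $i=(\theta,\sigma)\in I$, and let $(\tau,x)$ be a column.
\begin{description}
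\item{(a)} If $r\ge1$, $v$ is a velocity and $(\tau+r,x+rv)$ is a column, then
\[
\phi_i(\tau+r,x+rv)\ge\phi_i(\tau,x)-r(|v|^2+\eta).
\]
In particular, $\psi_i(\tau+1,x+\theta)\ge\psi_i(\tau,x)$.
\item{(b)} If $\tau\le T$, then $0\le\psi_i(\tau,x)\le2\eta T$.
\item{(c)} If the point of $i$ in $(\tau,x)$ is a site whose paid edge is not in $Z$, then
\[
\psi_i(\tau+1,x+\theta)>\psi_i(\tau,x)+1 .
\]
\end{description}
\end{lemma}

\begin{proof}
(a) The inequality holds for $\pi_i$, because $|v-\theta|^2\ge0$. Suppose then that $\phi_i(\tau,x)$ is given by \eqref{eq:hopf} with data $(u,r',v')$. The vector $\bar v=(r'v'+rv)/(r'+r)$ is a velocity, and $(r'+r)|\bar v|^2\le r'|v'|^2+r|v|^2$ by convexity. The data $(u,r'+r,\bar v)$ give the required bound.

(b) For $\tau\le0$ there are no terms \eqref{eq:hopf}, so $\psi_i=0$. Otherwise consider such a term. We have $u^+\prec(\tau,x,y_u+2-r|v|^2)$. By \eqref{eq:pot} and \eqref{eq:U}, the term is less than
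\[
(\sigma+\eta)T-2\langle\theta,x\rangle+|\theta|^2\tau=\pi_i(\tau,x)+\eta T+\eta\tau .
\]

(c) Let $w$ be this site. If $\phi_i(\tau,x)=\pi_i(\tau,x)$, then $F_\theta(w^-)\le\sigma T-\eta\tau\le\sigma T$, so $(s_i,w^-)$ is an edge. Otherwise Lemma \ref{lem:portal} gives a path of free edges to $w^-$ from $u^+$, for some $u\in U_i$. In both cases $w\in U_i$. The data $(w,1,\theta)$ now give
\[
\phi_i(\tau+1,x+\theta)\ge\lfloor\phi_i(\tau,x)\rfloor+2-(|\theta|^2+\eta),
\]
which implies the claim.
\end{proof}

We say that a column $(\tau,x)$ with $0\le\tau<T$ is \emph{flat} for $i$ if
\[
\psi_i(\tau+1,x+\theta)-\psi_i(\tau-r,x-r\theta)\le\frac{r+1}{16}\qquad\text{for all integers }r\ge0 .
\]
The case $r=0$ and Lemma \ref{lem:surface}(c) show the following.
\begin{equation}\label{eq:cut}
\text{If the point of $i$ in a flat column is a site, then its paid edge is in $Z$.}
\end{equation}
Flatness and Lemma \ref{lem:surface}(a) also give, for all $r\ge1$,
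\begin{equation}\label{eq:flat}
r\bigl(|\theta|^2+\eta-\tfrac18\bigr)\ \le\ \phi_i(\tau-r,x-r\theta)-\phi_i(\tau,x)\ \le\ r(|\theta|^2+\eta).
\end{equation}

\subsection{Counting the cut edges}

A \emph{line} of $i=(\theta,\sigma)$ is a set of columns $\{(\tau,x_0+\tau\theta):0\le\tau<T\}$ with $x_0\in\{0,\dots,X-1\}^D$. The lines of $i$ are disjoint. We write $A_i$ for their union, so $|A_i|=X^DT$. The next three lemmas each discard a sixteenth of $A_i$.

\begin{lemma}\label{lem:nonflat}
On each line of $i\in I$, at most $T/16$ columns are not flat for $i$.
\end{lemma}

\begin{proof}
This is the usual covering argument for maximal functions. Write $\psi(\tau)=\psi_i(\tau,x_0+\tau\theta)$, which is nondecreasing. Take the latest time $\tau$ that is not flat, and an integer $r$ that witnesses this. Mark the $r+1$ times $\tau-r,\dots,\tau$, and repeat with the times before $\tau-r$. Every time that is not flat gets marked. The intervals $[\tau-r,\tau+1]$ have disjoint interiors, and $\psi$ rises by more than $(r+1)/16$ on each. By Lemma \ref{lem:surface}(b), at most $16\cdot2\eta T=T/16$ times are marked.
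\end{proof}

\begin{lemma}\label{lem:nonsite}
For $i\in I$, at most $|A_i|/16$ columns of $A_i$ are flat for $i$ and have a point of $i$ that is not a site.
\end{lemma}

\begin{proof}
On $A_i$ every coordinate of $x$ lies in $[0,X+2KT)$, and $X+2KT\le4DKT$. Hence $-16ST\le\pi_i\le5ST$ there. By Lemma \ref{lem:surface}(b), the points of $i$ in these columns lie in the box.

Fix a scale $\lambda$, and call a normalized coordinate \emph{bad} if it is within $\delta\lambda$ of $\lambda\Z$. Recall that $\delta\lambda\ge1$. Since $\lambda$ divides $T$, the time is bad for at most a $3\delta$ fraction of $A_i$. At a fixed time, each coordinate of the position is uniformly distributed over $X$ consecutive integers, and $K\lambda$ divides $X$. So each of these coordinates is also bad for at most a $3\delta$ fraction.

For the height, consider two flat columns on one line, at times $r\ge1$ apart. By \eqref{eq:flat}, the later point is lower than the earlier one by at least $r(W-2)\ge rW/2$ and by at most $5rW$. So the normalized heights of the flat columns on this line span an interval of length at most $5T$. They come within $\delta\lambda$ of at most $7T/\lambda$ multiples of $\lambda$. Each such multiple accounts for at most $4\delta\lambda+1\le5\delta\lambda$ flat columns. Thus at most $35\delta T$ flat columns on the line have a bad height.

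Summing over the scales gives a fraction of at most $(3D+38)\,\delta\log T\le41/1000<1/16$.
\end{proof}

A column is \emph{shared} by distinct $i,i'\in I$ if it is flat for both, and the points of $i$ and $i'$ in it coincide.

\begin{lemma}\label{lem:shared}
On each line of $i\in I$, at most $T/16$ columns are shared by $i$ and some other $i'\in I$.
\end{lemma}

\begin{proof}
Since $8k\le T/16$, it suffices to show that at most $8$ columns of the line are shared with a given $i'$. Write $i=(\theta,\sigma)$ and $i'=(\theta',\sigma')$. If $\theta=\theta'$, then $|\pi_i-\pi_{i'}|\ge T$, and by Lemma \ref{lem:surface}(b) no column is shared.

Suppose that $\theta\ne\theta'$, and that $c_1=(\tau,x)$ and $c_2=(\tau+r,x+r\theta)$ are both shared, where $r\ge1$. Put $c_0=(\tau-r,x-r\theta')$. We apply \eqref{eq:flat} to $i$ at $c_2$, and to $i'$ at $c_1$. We also apply Lemma \ref{lem:surface}(a) to $i'$ from $c_0$ to $c_2$, with velocity $(\theta+\theta')/2$. This gives
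\begin{align*}
\phi_i(c_1)-\phi_i(c_2)&\ge r\bigl(|\theta|^2+\eta-\tfrac18\bigr),\\
\phi_{i'}(c_0)-\phi_{i'}(c_1)&\ge r\bigl(|\theta'|^2+\eta-\tfrac18\bigr),\\
\phi_{i'}(c_2)-\phi_{i'}(c_0)&\ge-r\bigl(\tfrac12|\theta+\theta'|^2+2\eta\bigr).
\end{align*}
Adding the three inequalities, we get
\[
(\phi_i-\phi_{i'})(c_1)-(\phi_i-\phi_{i'})(c_2)\ \ge\ r\bigl(\tfrac12|\theta-\theta'|^2-\tfrac14\bigr)\ \ge\ \frac r4 .
\]
In a shared column $|\phi_i-\phi_{i'}|<1$. So the left side is less than $2$, and $r<8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gadget}]
Let $i\in I$. By Lemmas \ref{lem:nonflat}, \ref{lem:nonsite} and \ref{lem:shared}, at least half of the columns of $A_i$ are flat for $i$, are not shared by $i$ with any other pair, and have a site as their point of $i$. By \eqref{eq:cut}, the paid edges of these sites are in $Z$. Different columns give different sites. Different pairs also give different sites, since the columns are not shared. Hence $|Z|\ge|I|\,X^DT/2$, which is (G2) with $\alpha=X^DT/2$. By Lemma \ref{lem:size}, the strength is
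\[
\frac{\alpha kL}{N}\ \ge\ \frac{(X^DT/2)\cdot SK^D\cdot(\eta T/2)}{100\,SX^DT^2}\ =\ \frac{\eta K^D}{400}.\qedhere
\]
\end{proof}

\section{Lower bounds in terms of width and size}\label{sec:amp}

We now show that the gaps of $q$ nested copies of a gadget add up, while the treewidth hardly changes.

\begin{lemma}\label{lem:amp}
Let $H$ be a gadget with $\nu$ vertices, treewidth $w$ and strength $\gamma$, and let $q\ge1$ be an integer. There is a directed acyclic graph with at most $(5q\nu)^q$ vertices and treewidth at most $w+2$, on which Multicut and Sparsest-Cut both have flow-cut gap at least $q\gamma/2$.
\end{lemma}

\begin{proof}
Replace each paid edge of $H$ by a path of $2q-1$ edges that are alternately paid and free, starting with a paid one. The result is a gadget $H'$ of treewidth $w$ with $N'=qN$ paid edges. It satisfies (G1) with $qL$ in place of $L$, and (G2) with the same $\alpha$. The set of all paid edges of $H$ separates all pairs, so $\alpha k\le N$.

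We define graphs $G_0,\dots,G_q$, each with an \emph{entry} and an \emph{exit}. The graph $G_0$ is one paid edge, from its entry to its exit. To form $G_j$, start from $H'$, and add a new entry and a new exit. For each paid edge $(u,v)$ of $H'$, add free edges from the new entry to $u$ and from $v$ to the new exit. Then replace $(u,v)$ by a copy of $G_{j-1}$ with entry $u$ and exit $v$.

Let $G=G_q$. It is acyclic, and by induction $G_j$ has at most $(5q\nu)^j$ vertices for $j\ge1$. To decompose $G_j$, add its entry and exit to every bag of a tree decomposition of $H'$. Then attach the decomposition of each copy of $G_{j-1}$ along the two ends of the edge that it replaced. So the treewidth is at most $w+2$.

We call the copies of $G_j$ in $G$ the \emph{blocks of level $j$}. Such a block contains $(N')^j$ paid edges, and we write $M=(N')^q$. For $j\ge1$, a block of level $j$ \emph{owns} the $k$ pairs of its copy of $H'$, and we give each of them demand $\alpha(N')^{j-1}$. The total demand inside a block of level $j$, counting its descendants, is then
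\begin{equation}\label{eq:inside}
j\,\alpha k\,(N')^{j-1}\le(N')^j .
\end{equation}
In particular, the total demand in $G$ is $\Delta=M\alpha k/N$. Paid edges get capacity $1$, and free edges get capacity $\Delta$.

We first bound the relaxations. By induction, every path from the entry of a block to its exit contains a paid edge. A path that joins a pair stays in the block that owns the pair, since it cannot leave and return. By (G1), it contains at least $qL$ paid edges. Give the free edges length $0$ and all paid edges the same length. This shows that the two relaxations have values at most $M/(qL)$ and $M/(qL\Delta)$.

Next we claim that every edge set $Z$ separates a demand of at most twice its capacity. This is clear if $Z$ contains a free edge, so assume that it does not. Call a block \emph{closed} if all its paid edges are in $Z$. A block of positive level that is not closed has a child that is not closed. By induction, every block that is not closed contains a path from its entry to its exit that avoids $Z$. So by (G2), if $Z$ separates $f$ of the pairs owned by a block, then at least $\alpha f$ of its children are closed. The demand of these $f$ pairs is therefore at most the number of paid edges in its closed children.

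The closed children of the blocks that are not closed are maximal closed blocks, and maximal closed blocks are edge-disjoint. Hence the blocks that are not closed own a separated demand of at most $|Z|$. All other pairs lie inside maximal closed blocks. By \eqref{eq:inside}, their total demand is also at most $|Z|$. This proves the claim.

It follows that every multicut has capacity at least $\Delta/2$, and that every cut has sparsity at least $1/2$. Both gaps are thus at least $qL\Delta/(2M)=q\gamma/2$.
\end{proof}

A single paid edge, whose ends form the only terminal pair, is a gadget of strength $1$ and treewidth $1$. We call it the \emph{trivial gadget}.

\begin{proof}[Proof of Theorem \ref{thm:tw}]
We may assume that $\eps\le1$. Let $D=\lceil4/\eps\rceil$, so that $D/(D+2)\ge1-\eps/2$. All constants below depend only on $\eps$.

If $t$ exceeds a suitable constant, take the largest $K$ for which the treewidth bound of Theorem \ref{thm:gadget} is at most $t-2$. Otherwise take the trivial gadget. In both cases the gadget has treewidth at most $t-2$, at most $t^{D+4}$ vertices, and strength
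\[
\gamma=\Omega\bigl(t^{1-\eps/2}/\log^{D+3}t\bigr).
\]
Let $q=\lfloor\log n/\log(5t^{D+4}\log n)\rfloor$. If $C$ is large enough, then $1\le q\le\log n$. Lemma \ref{lem:amp} gives a graph with at most $n$ vertices and treewidth at most $t$, on which both gaps are
\[
\Omega\left(\frac{t^{1-\eps/2}}{\log^{D+3}t}\cdot\frac{\log n}{\log t+\log\log n}\right).
\]
This is $\Omega(t^{1-\eps}\log n/\log\log n)$, and it is $\Omega(t^{1-\eps}\log n)$ when $t\ge\log n$. The bound on $\beta(G)$ follows from \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:pw}]
We may assume that $p\ge3$. Apply the construction of Lemma \ref{lem:amp} to the trivial gadget, with $q=\lfloor(p-1)/2\rfloor$. Here $H'$ is a path. We claim that $G_j$ has a path decomposition whose bags have size at most $2j+2$ and all contain the entry and the exit. This is clear for $j=0$. For $j\ge1$, concatenate the decompositions of the children in order, with a bag for each free edge that joins two consecutive children. Then add the new entry and exit to all bags. So $G_q$ has pathwidth at most $2q+1\le p$, and $\beta(G_q)\ge q/4$ by \eqref{eq:gap}.
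\end{proof}

\section{Applications to embeddings and directed cut problems}\label{sec:app}

\paragraph*{Embeddings}
A \emph{quasiultrametric} is a quasimetric with $d(u,v)\le\max\{d(u,w),d(w,v)\}$ for all $u,v,w$. It is shown in \cite{MSS} that the quasimetrics of $n$-vertex graphs of treewidth $t$ embed with distortion $O(t\log^2n)$, both randomly into quasiultrametrics and into convex combinations of 0-1 quasimetrics. The dependence on $t$ is nearly optimal in both cases.

\begin{corollary}
Let $\eps$, $t$ and $n$ be as in Theorem \ref{thm:tw}. There is a directed graph with at most $n$ vertices and treewidth at most $t$ whose shortest-path quasimetric requires distortion $\Omega_\eps(t^{1-\eps}\log n/\log\log n)$ for both kinds of embedding.
\end{corollary}

\begin{proof}
Take the graph of Theorem \ref{thm:tw}, with the lengths from the proof of Lemma \ref{lem:amp}. To make all distances positive and finite, give the free edges a tiny positive length, and add reverse edges of huge length and zero capacity. This changes the values of the two LP solutions by an arbitrarily small amount.

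By \cite{MSS}, a random embedding into quasiultrametrics with distortion $\beta$ yields a $\beta$-Lipschitz $r$-bounded random quasipartition for every $r$. As in \eqref{eq:gap}, it then yields a multicut whose capacity is at most $2\beta$ times the value of our LP solution. By \cite{CMM,MSS}, an embedding into a convex combination of 0-1 quasimetrics with distortion $\beta$ yields a cut whose sparsity is at most $\beta$ times the value of our Sparsest-Cut solution. In both cases, the bounds in the proof of Lemma \ref{lem:amp} force $\beta=\Omega(q\gamma)$.
\end{proof}

\paragraph*{Directed Multicut}
Applying Theorem \ref{thm:pw} with $r=1/2$ to an optimal solution of the relaxation gives the following.

\begin{corollary}
The flow-cut gap of Directed Multicut on graphs of pathwidth $p$ is $O(p^4)$. Given a path decomposition of width $p$, a multicut of expected capacity $O(p^4)$ times the optimum can be found in time polynomial in both $n$ and $p$.
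\end{corollary}

\paragraph*{Excluded minors}
Kawarabayashi and Sidiropoulos \cite{KS} proved that planar directed graphs have $\beta(G)=O(\log^2n)$. For undirected graphs that exclude $K_h$ as a minor, the optimal Lipschitz constant is $\Theta(\log h)$ \cite{CF}. A graph of treewidth $t$ excludes $K_{t+2}$, so Theorem \ref{thm:tw} shows that any directed analogue must depend on $h$ at least almost linearly.

\begin{corollary}
For no $\eps>0$ is there a bound of the form $h^{1-\eps}n^{o(1)}$ on $\beta(G)$, or on either flow-cut gap, that holds for all $h$ and all $n$-vertex directed graphs $G$ excluding $K_h$ as a minor.
\end{corollary}

\end{document}
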